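\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}

\newcommand{\CR}{\textsc{Cops and Robber}\xspace}
\newcommand{\R}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{A Short Proof that Twelve Cops Suffice on String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game of \CR, a team of cops chases a robber along the edges of a graph, and the \emph{cop number} is the size of a smallest team that is sure to catch him. Das and Gahlawat~[Electron. J. Combin. 32(4), P4.8 (2025)] proved that connected string graphs have cop number at most 13, lowering the bound of 15 due to Gaven\v{c}iak et al.~[Eur. J. Combin. 72, 45--69 (2018)]. We give a short, self-contained proof of their theorem, which also lowers the bound to 12. The main point is that any two points of the robber's territory are joined by a greedily chosen curve that four cops can stop him from touching. Three such teams then win much as three single cops do on a planar graph.
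\end{abstract}

\section{Introduction}

\CR is played with full information on a finite, simple, connected graph $G$. First a number of \emph{cops} choose their vertices, possibly with repetitions, and then the \emph{robber} $\R$ chooses his. The two sides now take turns, beginning with the cops. On a turn, each piece of the moving side traverses one edge or remains where it is. The robber is \emph{captured} when he shares a vertex with a cop. The \emph{cop number} $\mathsf{c}(G)$ is the least number of cops that can force a capture.

The game with one cop goes back to Quilliot~\cite{quilliot} and to Nowakowski and Winkler~\cite{nw}. Aigner and Fromme~\cite{aigner} allowed several cops and showed that three are enough on planar graphs, and Andreae~\cite{andreae} bounded the cop number of graphs with an excluded minor. The book~\cite{book} surveys the subject.

A \emph{string graph} is the intersection graph of a finite family of continuous images of $[0,1]$ in the plane. Gaven\v{c}iak, Gordinowicz, Jel\'inek, Klav\'ik and Kratochv\'il~\cite{gavenciak} proved that 15 cops win on every string graph. Das and Gahlawat~\cite{das} brought this down to 13, which is the best previous bound known to us. In the other direction, Durocher, Kryven and L\"offler~\cite{durocher} constructed a string graph that needs four cops.

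\subsection{Preliminaries}

We replace the plane by a finite planar graph $H$. To keep it apart from $G$, on which the game is played, we call the vertices of $H$ \emph{points} and its paths \emph{curves}. A curve may be a single point, and we identify it with its set of points when convenient. A set $D$ of points is \emph{connected} if it is nonempty and $H[D]$ is connected. Two disjoint sets are \emph{adjacent} if an edge joins them, and $\partial D$ is the set of points outside $D$ that have a neighbour in $D$.

The following discrete description of string graphs is standard (see~\cite{kgk}); we prove the form that we need.

\begin{observation}\label{obs:model}
For every connected string graph $G$ there are a finite connected planar graph $H$ and connected sets $S_v\subseteq V(H)$, for $v\in V(G)$, such that
\begin{enumerate}
\item[(a)] $S_u\cap S_v\neq\emptyset$ if and only if $u$ and $v$ are equal or adjacent in $G$;
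\item[(b)] every point and every edge of $H$ belongs to some $H[S_v]$.
\end{enumerate}
\end{observation}
\begin{proof}
Let $\psi(v)$ be the compact connected set representing $v$. Tile the plane by a grid of closed squares, so fine that no square meets two disjoint sets $\psi(u),\psi(v)$. Let $S_v$ consist of the squares meeting $\psi(v)$. Take $V(H)=\bigcup_v S_v$, and join two squares if they share a side and belong to a common $S_v$. Then $H$ is a finite subgraph of the square grid, and (a) and (b) hold. The one, two or four squares containing a given element of $\psi(v)$ lie in the same component of $H[S_v]$. Hence different components of $H[S_v]$ cover disjoint nonempty closed parts of $\psi(v)$, and there is only one component. Finally, $H$ is connected because $G$ is.
\end{proof}

We fix such a representation and call $S_v$ the \emph{string} of $v$. The robber is \emph{inside} a set $D\subseteq V(H)$ if the whole string of his vertex is contained in $D$.

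A move of $\R$ from $r$ to $x$, where possibly $x=r$, \emph{reaches a set $X\subseteq V(H)$ through $D$} if $S_x$ contains a curve from $S_r$ to $X$ whose points, except possibly the last, are in $D$. Suppose that $\R$ is inside $D$ and is about to move. A team of cops \emph{guards $X$ from $D$} if it follows a strategy that answers every move reaching $X$ through $D$ with an immediate capture. This is required for all moves of $\R$ up to and including the first one after which he is not inside $D$. Note that guarding is monotone: such a team also guards any $X'\subseteq X$ from any $D'\subseteq D$, once $\R$ is inside $D'$.

\subsection{Our Results and Techniques Used}

The earlier proofs follow the plan of Aigner and Fromme~\cite{aigner}. Two teams hold the boundary of the robber's territory, a third team cuts the territory, and one of the first two is released. In~\cite{gavenciak}, a team has five cops and guards the closed neighbourhood of a shortest path of $G$ (a five-cop formation of this kind also appears in~\cite{chini}). Das and Gahlawat~\cite{das} found that four cops are enough when the path is \emph{convex}, meaning roughly that no other shortest path merges into it. A convex path need not be available. Their proof therefore reroutes the guarded paths to make them convex, lets two teams share a cop, and moves among three kinds of game states.

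None of this is needed if the cops guard only the strings that touch one well-chosen curve. We trace the curve backwards from its target, and \emph{change strings at the very first point that is closer to the source}. This always succeeds, and it gives the following lemma, proved in Section~\ref{sec:guard}.

\begin{restatable}{lemma}{GuardLemma}\label{lem:guard}
Let $D\subseteq V(H)$ be connected and let $s,t\in D$. There is an $s,t$-curve $Q\subseteq D$ with the following property. If $\R$ stays inside $D$, then four cops, wherever they start, can guard $Q$ from $D$ after finitely many moves.
\end{restatable}

Since the lemma applies to any two points, three identical teams and one kind of game state suffice. In Section~\ref{sec:string} we deduce our main result, which contains the theorem of~\cite{das}.

\begin{restatable}{theorem}{MainTheorem}\label{th:main}
Every connected string graph $G$ satisfies $\mathsf{c}(G)\leq 12$.
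\end{restatable}

Several ingredients are borrowed. Following the robber's distance from a fixed source is the method of~\cite{aigner}. Measuring this distance with the parts of strings that lie in the territory is from~\cite{gavenciak}. The formation of four consecutive cops is that of~\cite{das}, whose rerouting step also selects a nearest intersection point along a string. Our way of splitting the territory adapts a step in the path decomposition of planar triangulations by van den Heuvel et al.~\cite{heuvel}, and enclosing it by connected sets is in the spirit of~\cite{andreae}. The new ingredient is the greedy curve of Lemma~\ref{lem:guard}. The proof of Theorem~\ref{th:main} uses no result from these papers.

As in~\cite{gavenciak,das}, the bound has a consequence for colouring. A connected graph of girth at least five has cop number at least its minimum degree~\cite{aigner}. Applying this to all connected induced subgraphs gives the following.

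\begin{corollary}
String graphs of girth at least five are $12$-degenerate, and hence $13$-colourable.
\end{corollary}

\section{Guarding Greedy Curves}\label{sec:guard}

\GuardLemma*
\begin{proof}
Call two points of $D$ \emph{linked} if they are joined by a curve contained in $D\cap S_v$ for some $v$. The \emph{level} $\ell(p)$ of $p\in D$ is the least $i$ for which there are points $s=p_0,p_1,\dots,p_i=p$ with every two consecutive ones linked. It is finite by Observation~\ref{obs:model}(b), since $D$ is connected. Clearly,
\begin{equation}\label{eq:link}
|\ell(p)-\ell(q)|\leq 1\quad\text{whenever $p$ and $q$ are linked.}
\end{equation}

\smallskip\noindent\textbf{The curve.}
Put $k=\ell(t)$ and $z_k=t$. For $i=k,\dots,1$, suppose that we have a point $z_i$ of level $i$. Choose a vertex $u_i$ and a curve in $D\cap S_{u_i}$ from $z_i$ to a point of level $i-1$. Each point of this curve is linked to both of its ends, and so has level $i$ or $i-1$. Follow the curve from $z_i$ only as far as its \emph{first} point of level $i-1$, and call that point $z_{i-1}$. The process ends at $z_0=s$, the only point of level $0$. Choose $u_0$ with $s\in S_{u_0}$.

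In step $i$, all the points traversed before $z_{i-1}$ have level exactly $i$. Hence the traversed parts together form an $s,t$-curve $Q\subseteq D$, and
\begin{equation}\label{eq:greedy}
z\in S_{u_{\ell(z)}}\quad\text{for every } z\in Q.
\end{equation}
For $1\leq i\leq k$, the strings of $u_{i-1}$ and $u_i$ share the point $z_{i-1}$, so these vertices are equal or adjacent. Set $u_i=u_0$ for $i<0$ and $u_i=u_k$ for $i>k$.

\smallskip\noindent\textbf{The strategy.}
If $\R$ is on $r$, let $\lambda$ be the least level of a point of $S_r$. As $S_r\subseteq D$, any two points of $S_r$ are linked, so they all have level $\lambda$ or $\lambda+1$. Two consecutive strings of $\R$ share a point, and thus $\lambda$ changes by at most one in each of his moves.

The cops are in \emph{position $m$} if they occupy $u_{m-1},u_m,u_{m+1},u_{m+2}$. They first walk to position $0$, so that $m\leq\lambda$. From then on, in each move they shift their position by one towards $\lambda$, or stay if $m=\lambda$. If $m<\lambda$ after a cop move, then $m\leq\lambda$ after the robber's reply. So $m$ keeps increasing until $m=\lambda$ holds after some cop move, and this must happen because $\lambda$ is bounded. Afterwards the cops restore $m=\lambda$ in every move.

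Now let $m=\lambda$, and suppose that $\R$ moves from $r$ to $x$, reaching $Q$ through $D$ by a curve from $p\in S_r$ to $z\in Q$. Since $Q\subseteq D$, this curve lies in $D\cap S_x$, so $p$ and $z$ are linked. We have $\ell(p)\in\{m,m+1\}$, and \eqref{eq:link} gives
\[
m-1\leq \ell(z)\leq m+2.
\]
Thus a cop stands on $u_{\ell(z)}$. By \eqref{eq:greedy}, her string shares the point $z$ with $S_x$, and she captures $\R$.
\end{proof}

\section{Cops and Robber on String Graphs}\label{sec:string}

\subsection{Splitting the Robber Territory}

The next lemma is the only place where the planarity of $H$ is used.

\begin{lemma}\label{lem:split}
Let $A,B,D\subseteq V(H)$ be pairwise disjoint connected sets, with $A$ adjacent to both $B$ and $D$. There are points $s,t\in D\cap\partial A$ such that, for every $s,t$-curve $Q\subseteq D$, no component of $H[D\setminus Q]$ is adjacent to both $A$ and $B$.
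\end{lemma}
\begin{proof}
In $H[A\cup B\cup D]$, contract $A$ to a point $a$ and $B$ to a point $b$, and draw the resulting simple planar graph in the plane. Let $b,d_1,\dots,d_n$ be the neighbours of $a$ in clockwise order, and take $s=d_1$ and $t=d_n$.

Suppose that a component $K$ of $H[D\setminus Q]$ is adjacent to both $a$ and $b$. Then $K$ contains some $d_i$, and $1<i<n$ because $s,t\in Q$. In particular $s\neq t$, so $Q$ and the edges $as,at$ form a cycle $C$. The edges $ab,as,ad_i,at$ occur in this order around $a$, and therefore $b$ and $d_i$ lie on opposite sides of $C$. But $K\cup\{b\}$ is connected and disjoint from $C$, which contradicts the Jordan curve theorem.
\end{proof}

\subsection{Algorithm for String Graphs}

Divide twelve cops into three teams of four. With $\R$ about to move, the game is in a \emph{safe state} $(D,A,B)$ if
\begin{enumerate}
\item $D,A,B$ are pairwise disjoint connected sets, $A$ is adjacent to $B$, and $\partial D\subseteq A\cup B$;
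\item $\R$ is inside $D$, one team guards $A\cap\partial D$ from $D$, and another guards $B\cap\partial D$ from $D$.
\end{enumerate}
We call $D$ the \emph{robber territory}.

\begin{lemma}\label{lem:reduce}
From a safe state $(D,A,B)$, the cops can, in finitely many moves, capture $\R$ or reach a safe state whose robber territory is a proper subset of $D$.
\end{lemma}
\begin{proof}
The two busy teams keep guarding. Suppose that $\R$ moves from $r$ to $x$ with $S_r\subseteq D$ and $S_x\not\subseteq D$. Since $S_x$ is connected and meets $S_r$, it contains a curve from $S_r$ to a point outside $D$. The first point of this curve outside $D$ is in $\partial D\subseteq A\cup B$, so one of the two teams captures $\R$. We may therefore assume that $\R$ stays inside $D$.

As $H$ is connected, $\partial D$ is nonempty, and by symmetry we may assume that $A$ is adjacent to $D$. Take $s,t$ from Lemma~\ref{lem:split}, and let $Q$ be the $s,t$-curve given by Lemma~\ref{lem:guard}. After finitely many moves, the third team guards $Q$ from $D$. If the next move of $\R$ takes him to a string meeting $Q$, then it reaches $Q$ through $D$ and he is captured. Otherwise he is now inside a component $D'$ of $H[D\setminus Q]$, and all three teams make their replies.

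We have $D'\subsetneq D$ and $\partial D'\subseteq Q\cup\partial D$. The set $Q$ is adjacent to $A$, since it contains $s$. By Lemma~\ref{lem:split}, one of the following cases applies; in both we use the monotonicity of guarding.
\begin{enumerate}
\item \textbf{$D'$ is not adjacent to $B$.} Then $(D',A,Q)$ is a safe state. The team of $A$ keeps its task, the third team guards $Q\cap\partial D'$, and the team of $B$ is released.
\item \textbf{$D'$ is not adjacent to $A$.} Then $(D',A\cup Q,B)$ is a safe state. Indeed, $A\cup Q$ is connected and adjacent to $B$, and the third team guards $(A\cup Q)\cap\partial D'$, which is a subset of $Q$. The team of $B$ keeps its task, and the team of $A$ is released.\qedhere
\end{enumerate}
\end{proof}

\MainTheorem*
\begin{proof}
If $H$ is a single point, then $G$ is complete and one cop wins. Otherwise, take an edge $ab$ of $H$ and a vertex $v$ with $a,b\in S_v$, and place all the cops on $v$. If $\R$ starts on a string containing $a$ or $b$, he is captured at once. If not, he is inside a component $D$ of $H-\{a,b\}$. By standing still, one team guards $\{a\}$ and another guards $\{b\}$ from $D$. So after the cops pass, $(D,\{a\},\{b\})$ is a safe state. Now apply Lemma~\ref{lem:reduce} repeatedly. The robber territory is finite and cannot shrink forever, so $\R$ is captured.
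\end{proof}

\section{Final Remarks and Future Directions}

By Theorem~\ref{th:main} and~\cite{durocher}, the largest cop number of a connected string graph lies between 4 and 12. Our three teams act independently, so a further saving might come from letting them share cops, as two teams do in~\cite{das}.

Lemma~\ref{lem:guard} holds for every graph $H$, planar or not. For strings on an orientable surface of genus $g$, the strategy of~\cite{gavenciak} spends two teams of five cops on each handle. This suggests the following question, which we have not pursued.

\begin{question}
Do $8g+12$ cops suffice for every connected intersection graph of strings on an orientable surface of genus $g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{aigner} M.~Aigner and M.~Fromme. A game of cops and robbers. \emph{Discrete Appl. Math.} 8:1--12, 1984.

\bibitem{andreae} T.~Andreae. On a pursuit game played on graphs for which a minor is excluded. \emph{J. Combin. Theory Ser. B} 41:37--47, 1986.

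\bibitem{book} A.~Bonato and R.~J.~Nowakowski. \emph{The Game of Cops and Robbers on Graphs}. American Mathematical Society, 2011.

\bibitem{chini} E.~Chiniforooshan. A better bound for the cop number of general graphs. \emph{J. Graph Theory} 58:45--48, 2008.

\bibitem{das} S.~Das and H.~Gahlawat. On the cop number of string graphs. \emph{Electron. J. Combin.} 32(4):P4.8, 2025. arXiv:2408.11002.

\bibitem{durocher} S.~Durocher, M.~Kryven and M.~L\"offler. String graph with cop number 4. In \emph{Graph Drawing and Network Visualization (GD 2024)}, LIPIcs 320, 53:1--53:3, 2024.

\bibitem{gavenciak} T.~Gaven\v{c}iak, P.~Gordinowicz, V.~Jel\'inek, P.~Klav\'ik and J.~Kratochv\'il. Cops and robbers on intersection graphs. \emph{European J. Combin.} 72:45--69, 2018.

\bibitem{heuvel} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66:129--144, 2017.

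\bibitem{kgk} J.~Kratochv\'il, M.~Goljan and P.~Ku\v{c}era. \emph{String Graphs}. Academia, Prague, 1986.

\bibitem{nw} R.~Nowakowski and P.~Winkler. Vertex-to-vertex pursuit in a graph. \emph{Discrete Math.} 43:235--239, 1983.

\bibitem{quilliot} A.~Quilliot. \emph{Probl\`emes de jeux, de point fixe, de connectivit\'e et de repr\'esentation sur des graphes, des ensembles ordonn\'es et des hypergraphes}. Th\`ese d'\'Etat, Universit\'e de Paris VI, 1983.

\end{thebibliography}

\end{document}
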